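# Provable preparation of seniority-zero coupled cluster states up to a sharp complexity threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The orbital-optimized pair Coupled Cluster Doubles (oo-pCCD) wave function is an attractive initial state for Quantum Phase Estimation (QPE), but its cluster operator is not unitary. Krompiec *et al.* showed that copying its amplitudes into a unitary circuit works well when they are small or when at most four are large. The overlap achieved in this way can decay exponentially with system size. We show that the cost of preparing the pCCD state itself is governed by the largest singular value $\|t\|$ of the amplitude matrix. An exact identity proves that a parent Hamiltonian of the state has a gap of at least $1-\|t\|^2$, for any number, signs and connectivity of the amplitudes. Consequently, every pCCD state on $N$ orbitals with $\|t\|\le1$ can be prepared to any accuracy with $\tilde O(N^4)$ gates. If the amplitudes decay exponentially with distance and $\|t\|$ is bounded away from 1, polylogarithmic depth and $\tilde O(N)$ gates suffice. A second criterion admits arbitrarily large amplitudes in weakly overlapping pairs. The threshold is sharp: for $\|t\|\le1+N^{-1/12}$, even reaching inverse-polynomial overlap is NP-hard.

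## 1 Introduction

QPE finds a ground state energy at a cost that grows as the overlap of its input with the ground state falls [1]. For strongly correlated molecules, the input is usually taken from a selected Configuration Interaction or matrix product state calculation, and its cost is set by the number of determinants or the bond dimension [2]. The oo-pCCD wave function [3] captures much of the static correlation of singlet states with only $O(N^2)$ parameters. Krompiec, Kirsopp, Márquez Romero and Soloviev [4] proposed inserting its leading amplitudes into a unitary (UpCCD) circuit. They obtained very shallow circuits with good overlaps for small molecules and Hubbard chains. However, their construction has no parameter that drives its error to zero.

Other routes have restrictions of their own. Non-unitary cluster operators can be applied by post-selection [5], with a success probability that is a product over the excitations. Deterministic circuits exist for separable pairs [6] and for the antisymmetrized geminal power [7]. If all amplitudes have one sign, the determinant weights are of a type that can be sampled classically in polynomial time [8], by methods that rely on the absence of cancellation. Wong *et al.* [9] give quasipolynomial circuits for states of Lee–Yang radius greater than one.

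Parent Hamiltonians offer a further route. They have been written down for coupled cluster states (see [10] and references therein), and a uniform gap is known to allow efficient preparation [11, 12]. In this line of work the gap is assumed [11, 12], bounded numerically [13], or proved perturbatively for related models [14].

In this work, we prove an explicit, non-perturbative gap bound for pCCD, turn it into circuits, and show that its range of validity cannot be extended by any constant. The parent Hamiltonian construction and the circuit primitives are known. To our knowledge, the gap bound, the resulting guarantees for pCCD and the matching hardness result are new. All results are analytical.

## 2 Theory

### 2.1 The pCCD state on qubits

Consider $n$ occupied orbitals $i,j$ and $m$ virtual orbitals $a$, with $N=n+m$. A seniority-zero state needs one qubit per orbital. We let $|1\rangle$ denote a missing pair (a hole) in an occupied orbital, or an added pair (a particle) in a virtual one. The reference determinant is then $|0\rangle$. One layer of X gates and one of CX gates convert this encoding to the usual spin-orbital one [15].

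With $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$ and $q=\sigma^+\sigma^-$, the normalized pCCD state is

$$
\Psi(t)=\frac{e^{T}|0\rangle}{\|e^{T}|0\rangle\|},\qquad T=\sum_i\sigma_i^+R_i,\qquad R_i=\sum_a t_{ia}\sigma_a^+ . \tag{1}
$$

The amplitudes may be complex. We call a vector *balanced* if it has equally many holes and particles, as $\Psi(t)$ does.

We write $\|t\|$ for the operator norm, $\|t\|_F$ for the Frobenius norm, and $\ell_i=\sum_a|t_{ia}|$. The competition between pairs for the same virtual orbitals is measured by the matrix

$$
C_{ij}=\sum_a|t_{ia}||t_{ja}|\quad(i\ne j),\qquad C_{ii}=0 .
$$

Our control parameter is

$$
\rho(t)=\min\{\|t\|^2,\ \|C\|\}. \tag{2}
$$

It satisfies $\rho(st)=s^2\rho(t)$ for $s\ge0$, and it does not increase when rows of $t$ are deleted or set to zero.

### 2.2 Limits of amplitude substitution

Take $k$ real amplitudes of common value $t$, no two of which share an orbital. The pCCD state is a product of factors proportional to $|00\rangle+t|11\rangle$. The UpCCD circuit of Ref. [4] produces factors $\cos t\,|00\rangle+\sin t\,|11\rangle$. Hence

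$$
\langle\Psi_{\rm pCCD}|\Psi_{\rm UpCCD}\rangle=\cos^k(t-\arctan t). \tag{3}
$$

At $|t|=1$ this is about 0.91 for $k=4$ and 0.89 for $k=5$, matching the limit of four large amplitudes found in Ref. [4]. For any fixed $0<|t|\le1$ it decays exponentially in $k$.

Using the angles $\arctan t_{ia}$ removes this particular error. The real difficulty lies in excitations that share orbitals, to which we now turn.

### 2.3 An exact identity for the parent Hamiltonian

Define

$$
A_i=e^{T}q_ie^{-T}=q_i-\sigma_i^+R_i,\qquad H=\sum_iA_i^\dagger A_i . \tag{4}
$$

The $A_i$ commute with each other, because the $q_i$ do. The kernel of $H$ is the image under $e^T$ of the states without holes. Both $H$ and $e^T$ conserve the number of particles minus the number of holes. Therefore $\Psi(t)$ is the only balanced state in the kernel.

**Result 1 (gap).** *For every $t$, $H^2\ge(1-\rho)H$. Thus every non-zero eigenvalue of $H$ is at least $\gamma=1-\rho$. The same holds if the sum in Eq. (4) is restricted to any subset of the occupied orbitals.*

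*Proof.* We expand $H^2$ in the manner of the Bochner method for Markov generators [16]. Let $\phi$ be any vector. Since $q_iA_i=A_i$, we can write

$$
\phi_i:=A_i\phi=\sigma_i^+\chi_i,\qquad \chi_i:=\sigma_i^-\phi_i .
$$

Then $\langle\phi,H\phi\rangle=\sum_i\|\chi_i\|^2$ and $\|H\phi\|^2=\sum_{ij}\langle\phi_i,A_iA_j^\dagger\phi_j\rangle$.

For $i=j$, we have $A_i^\dagger\phi_i=\phi_i-R_i^\dagger\chi_i$. The two terms differ in the value of qubit $i$, so they are orthogonal. The contribution is

$$
\|\chi_i\|^2+\|R_i^\dagger\chi_i\|^2=\|\chi_i\|^2+\|R_i\chi_i\|^2+\langle\chi_i,[R_i,R_i^\dagger]\chi_i\rangle. \tag{5}
$$

For $i\ne j$, we have $A_iA_j^\dagger=A_j^\dagger A_i+\sigma_i^+\sigma_j^-[R_i,R_j^\dagger]$. Using $A_iA_j=A_jA_i$, the contribution is

$$
\|A_iA_j\phi\|^2+\langle\chi_i,[R_i,R_j^\dagger]\chi_j\rangle. \tag{6}
$$

For all $i$ and $j$,

$$
[R_i,R_j^\dagger]=\sum_at_{ia}\bar t_{ja}(2q_a-1). \tag{7}
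$$

Put $\eta_a=\sum_j\bar t_{ja}\chi_j$. Summing Eqs. (5) and (6) gives the identity

$$
\|H\phi\|^2=\langle\phi,H\phi\rangle+\sum_i\|R_i\chi_i\|^2+\sum_{i\ne j}\|A_iA_j\phi\|^2+\sum_a\langle\eta_a,(2q_a-1)\eta_a\rangle. \tag{8}
$$

Only the last sum can be negative. It is at least $-\sum_a\|\eta_a\|^2\ge-\|t\|^2\sum_j\|\chi_j\|^2$. This proves $H^2\ge(1-\|t\|^2)H$.

Alternatively, the left side of Eq. (5) is at least $\|\chi_i\|^2$. By Eq. (7), the commutator term in Eq. (6) has modulus at most $C_{ij}\|\chi_i\|\|\chi_j\|$. Summing proves $H^2\ge(1-\|C\|)H$. Both arguments apply unchanged to any subset of rows. ∎

Let $\phi^\perp$ be the part of $\phi$ orthogonal to $\Psi$. For balanced $\phi$, Result 1 gives

$$
\gamma\,\|\phi^\perp\|^2\le\sum_i\|A_i\phi\|^2 . \tag{9}
$$

### 2.4 Relations between pCCD states with different amplitudes

The angle $\Theta(t,t')=\arccos|\langle\Psi(t)|\Psi(t')\rangle|$ is a metric on states. Let $T_d$ be the cluster operator with amplitudes $d$, and let $R(x)=\sum_ax_a\sigma_a^+$. When the amplitudes move with velocity $d$, the state moves with angular speed $\|(T_d\Psi)^\perp\|$.

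**Result 2 (sensitivity).** *Let $d=t'-t$.*

*(a) If $\rho\le1-\gamma$ on the segment from $t$ to $t'$, with $\gamma>0$, then $\Theta(t,t')^2\le\gamma^{-1}\sum_i(\sum_a|d_{ia}|)^2$.*

*(b) If $\|t\|,\|t'\|\le\tau<1$, then $\Theta(t,t')\le\|d\|_F/(1-\tau^2)$.*

*(c) If $\rho=\rho(t)<1$, the speed of $\Psi(st)$ for $0\le s\le1$ is at most $\|t\|_F/(1-\rho s^2)$.*

*Proof.* Let $d_i$ be row $i$ of $d$. Since $T_d$ commutes with $e^T$ and $q_iT_d|0\rangle=\sigma_i^+R(d_i)|0\rangle$,

$$
A_iT_d\Psi=\sigma_i^+R(d_i)\Psi . \tag{10}
$$

Inserting this in Eq. (9), with $\|R(d_i)\|\le\sum_a|d_{ia}|$, and integrating along the segment gives (a).

For (b), exchange the roles of occupied and virtual orbitals. With $A_a'=e^Tq_ae^{-T}$, the operator $H'=\sum_aA_a'^\dagger A_a'$ has gap at least $1-\tau^2$ by Result 1. No vector in its kernel has more particles than holes, so $R(x)\Psi$ is orthogonal to that kernel. As in Eq. (10), $A_a'R(x)\Psi=x_a\sigma_a^+\Psi$. Hence

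$$
\|R(x)\Psi\|^2\le\|x\|^2/(1-\tau^2).
$$

Equations (9) and (10) now bound the speed by $\|d\|_F/(1-\tau^2)$ on the whole segment.

For (c), assume $t\neq0$. Let $\hat k=\sum_iq_i$, with mean $\bar k(s)$ and variance $v(s)$ in $\Psi(st)$. Because $e^{sT}|0\rangle=s^{\hat k}e^T|0\rangle$, the speed is $\sqrt v/s$, and $s\bar k'=2v$.

Now take $T$, $R_i$ and $A_i$ at amplitudes $st$. We have $\hat k\Psi=T\Psi$, so Eq. (10) and $A_i\Psi=0$ give $A_i\hat k\Psi=\sigma_i^+R_i\Psi=q_i\Psi$. Equation (9) becomes

$$
(1-\rho s^2)\,v\le\bar k . \tag{11}
$$

Together with $s\bar k'=2v$, this shows that $\bar k(1-\rho s^2)/s^2$ is non-increasing. Its limit at $s=0$ is $\|t\|_F^2$. Thus $v\le s^2\|t\|_F^2/(1-\rho s^2)^2$, which is (c). ∎

The bound $1-\|t\|^2$ is optimal. The derivation of Eq. (11) shows that the gap of $H$ is at most $\bar k/v$. For $m=n$ and $t_{ia}=\tau/n$, with $0<\tau<1$, we have $\|t\|=\tau$, and the probability of $k$ holes is proportional to $\tau^{2k}\prod_{j<k}(1-j/n)^2$. As $n\to\infty$, dominated convergence gives a geometric distribution, for which $\bar k/v=1-\tau^2$.

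## 3 Circuit construction

We count arbitrary one- and two-qubit gates with unrestricted connectivity. Errors are measured in vector norm, including ancillas, up to a global phase. The notation $\tilde O$ hides powers of the logarithms of $N$, $1/\epsilon$, $1/\gamma$ and $2+\|t\|_F$. We use three published tools.

**Filtering** [17, 18]. Suppose $\mathcal A/\alpha$ is a block of a unitary $U$, and the non-zero singular values of $\mathcal A/\alpha$ are at least $\Delta$. Then $O(\Delta^{-1}\log(1/\delta))$ uses of $U$, $U^\dagger$ and ancilla reflections give a unitary $W$ whose ancilla-zero block equals the identity on $\ker\mathcal A$ and has norm at most $\delta$ on its orthogonal complement.

**Fixed-point amplification** [19]. Suppose $u,u'$ are unit vectors with $|\langle u|u'\rangle|\ge c$. Then a product of $O(c^{-1}\log(1/\delta))$ phase shifts $1+(e^{\mathrm i\varphi}-1)\Pi$, with $\Pi=|u\rangle\langle u|$ or $|u'\rangle\langle u'|$, maps $u$ to within $\delta$ of $u'$. The phases depend only on $c$ and $\delta$.

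**Detectability lemma** [20]. Suppose each of the projectors $P_j$ commutes with all but at most $K$ others. Suppose also that $\sum_j(1-P_j)$ has a non-trivial kernel and gap $g$. Then $\prod_jP_j$, in any order, has norm at most $(1+g/K^2)^{-1/2}$ on the complement of the kernel.

We now build the phase shift about $\ker H$. Let $L$ be $n$ plus the number of non-zero amplitudes, and put

$$
\mathcal A=\sum_i|i\rangle\otimes A_i,\qquad \alpha^2=\sum_i(1+\ell_i)^2 .
$$

Then $\mathcal A^\dagger\mathcal A=H$. Working with $\mathcal A$ instead of $H$ is a form of gap amplification [21].

Write $A_i=\sum_bc_{ib}O_{ib}$. Here $c_{i0}=1$ and $O_{i0}=q_i$, while for each non-zero amplitude $c_{ia}=|t_{ia}|$ and $O_{ia}=-(t_{ia}/|t_{ia}|)\sigma_i^+\sigma_a^+$. Each $O_{ib}$ is a unitary times a projector on at most two qubits, so it can be implemented with one flag qubit. The circuit $U$ has four steps:

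1. Prepare $\alpha^{-1}\sum_i(1+\ell_i)|i\rangle$.
2. Controlled on $i$, prepare $(1+\ell_i)^{-1/2}\sum_b\sqrt{c_{ib}}\,|b\rangle$.
3. Controlled on $i$ and $b$, apply $O_{ib}$.
4. Undo step 2.

Projecting the $b$ register and the flag onto zero leaves exactly $\mathcal A/\alpha$. The circuit uses $O(L\log N)$ gates and $O(\log N)$ ancillas.

By Result 1, filtering applies with $\Delta=\sqrt\gamma/\alpha$. Apply $W$, then a phase $e^{\mathrm i\varphi}$ conditioned on all ancillas being zero, then $W^\dagger$. If $\Pi$ projects onto $\ker H$, then $W|0\rangle\Pi\phi=|0\rangle\Pi\phi$. The sequence therefore implements $1+(e^{\mathrm i\varphi}-1)\Pi$ with error at most $2\delta$, using

$$
O\!\left(L\,\alpha\,\gamma^{-1/2}\log N\,\log(1/\delta)\right) \tag{12}
$$

gates. On balanced vectors, this is the phase shift about $\Psi(t)$.

## 4 Results and discussion

### 4.1 General amplitudes

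**Result 3 (polynomial-size circuits).** *If $\gamma=1-\rho(t)>0$, a unitary circuit with*

$$
\tilde O\!\left(L\,\alpha\,(1+\|t\|_F)\,\gamma^{-1/2}\right) \tag{13}
$$

*gates and $O(\log N)$ ancillas prepares $\Psi(t)$ to error $\epsilon$. For any $\rho(t)\le1$, the same holds with $\gamma$ replaced by $1/n$, with a constant and heralded success probability. The circuits are computed classically in polynomial time, without variational optimization.*

*Proof.* We step through a sequence of overlapping states, as in quantum simulated annealing [22]. By Result 2(c), the path $\Psi(st)$ from $|0\rangle$ to $\Psi(t)$ has length at most

$$
\Lambda=\int_0^1\frac{\|t\|_F\,ds}{1-\rho s^2}\le\|t\|_F\left(1+\tfrac12\ln\tfrac1\gamma\right).
$$

Divide $[0,1]$ into $J=\lceil\Lambda\rceil$ intervals that contribute equally to this integral. Consecutive states then have overlap at least $\cos1$, and every parent Hamiltonian on the path has gap at least $\gamma$.

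Fixed-point amplification crosses each interval to error $\epsilon/2J$ with $O(\log(J/\epsilon))$ phase shifts. We implement these accurately enough that their errors total at most $\epsilon/2$. Errors of unitary steps add, so Eq. (12) gives Eq. (13).

For $\rho\le1$, first prepare $\Psi(st)$ with $s=1-1/(2n)$, where the gap is at least $1/(2n)$. Then apply the contraction $\mathrm{diag}(s,1)$ to each occupied qubit, by a controlled rotation of an ancilla and a measurement. The product of these contractions is $s^{\,n-\hat k}$, which maps $\Psi(st)$ to a multiple of $\Psi(t)$. All its eigenvalues are at least $s^n\ge1/2$. An exact input therefore succeeds with probability at least $1/4$, and an input error grows by at most a factor of four. ∎

If $\|t\|\le1$, then $L\le n(m+1)$, $\alpha\le2\sqrt{nm}$ and $\|t\|_F\le\sqrt n$. The cost is thus $\tilde O(N^4)$ in every such case. If in addition $\gamma^{-1}$ and the $\ell_i$ are bounded, it is $\tilde O(nL)\le\tilde O(N^3)$, the scaling of the classical pCCD calculation itself.

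For $\rho>1$, the choice $s=(1-1/(2n))/\sqrt\rho$ succeeds with probability at least $\rho^{-n}/4$. The cost therefore remains polynomial up to $\|t\|=1+O(n^{-1}\log n)$.

For pCCD states in our encoding, Result 3 improves on Ref. [9] in both cost and range. That work requires the generating polynomial of the state to have no zeros in a polydisc of radius $r>1$. Setting all hole variables but one to zero leaves $1+z_i\sum_at_{ia}z_a$, which forces $\ell_i\le r^{-2}$. The same bound holds for the columns, so $\|t\|\le r^{-2}<1$. All these states are therefore prepared here in polynomial rather than quasipolynomial size. Result 3 also covers states with unbounded $\ell_i$.

### 4.2 Localized orbitals

**Result 4 (shallow circuits).** *Suppose the orbitals have centres in $\mathbb R^D$, with boundedly many in each unit ball. Suppose $|t_{ia}|\le Be^{-\mu\,\mathrm{dist}(i,a)}$ and $\rho(t)\le1-\gamma$, for positive constants $B,\mu,\gamma$ and fixed $D$. Then $\Psi(t)$ can be prepared to error $\epsilon$ by a unitary circuit with $\tilde O(N)$ gates and depth polynomial in $\log(N/\epsilon)$.*

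That a uniform gap leads to shallow circuits is known in related settings [11, 23]. Here the gap is supplied by Result 1, and we give a direct construction.

*Proof.* We first truncate. Discard all amplitudes beyond a distance $R=O(\log(N/\epsilon))$, chosen so that each discarded amplitude is at most $\gamma\epsilon/(8N^2)$ in modulus. Along the segment to the truncated matrix, $\|C\|$ does not increase and $\|t\|$ increases by at most $\gamma/8$. So $\rho\le1-\gamma/2$ throughout, and Result 2(a) bounds the error by $\epsilon/2$.

From now on $t$ is the truncated matrix. Its rows have $O(R^D)$ entries, and $\ell_i\le\ell=O(1)$. Join two occupied orbitals by an edge if they both have a non-zero amplitude to some virtual orbital. A ball of radius $r\ge1$ in this graph has at most $Kr^D$ vertices, where $K=O(R^D)$.

*Adding one pair.* We switch on the rows of $t$ one at a time. Let $u$ and $u'$ be the pCCD states just before and just after row $i$ is switched on. Then $u'\propto u+\sigma_i^+R_iu$, and the second term is orthogonal to the first. Hence $|\langle u|u'\rangle|\ge(1+\ell^2)^{-1/2}$. Fixed-point amplification performs the step to error $\epsilon/4n$ with $O(\log(n/\epsilon))$ phase shifts. The ideal state stays in $\mathrm{span}(u,u')$ throughout.

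*Localizing the phase shifts.* Consider the parent Hamiltonian of either $u$ or $u'$. Let $\Pi$ project onto its kernel, and let $P_j$ project onto $\ker A_j$. The two Hamiltonians differ only in the term $j=i$. Every $\phi\in\mathrm{span}(u,u')$ therefore satisfies $P_j\phi=\phi$ for all $j\ne i$.

Projectors at non-adjacent vertices commute. Colour the graph properly with $K$ colours, and let $Q$ be the product of all $P_j$, arranged in $K$ layers by colour. Since $A_j^\dagger A_j\le(1+\ell)^2(1-P_j)$, Result 1 shows that $\sum_j(1-P_j)$ has gap at least $g=\gamma/(2(1+\ell)^2)$. The detectability lemma gives

$$
\|Q^k-\Pi\|\le(1+g/K^2)^{-k/2}.
$$

Now apply the layers of $Q^k$ to $\phi$. By induction on $c$, any projector in layer $c$ at graph distance $c$ or more from $i$ can be dropped, because it commutes with all those retained so far and fixes $\phi$. Thus $Q^k\phi$ equals a product of projectors from the ball $X$ of radius $r=kK$ about $i$, applied to $\phi$.

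Let $\Pi_X$ project onto the kernel of $H_X=\sum_{j\in X}A_j^\dagger A_j$. It absorbs each of those projectors, and $\Pi_X\Pi=\Pi$. Hence

$$
\|\Pi_X\phi-\Pi\phi\|=\|\Pi_X(Q^k-\Pi)\phi\|\le(1+g/K^2)^{-k/2}\|\phi\|. \tag{14}
$$

With $k=O(K^2\log(n/\epsilon))$, we can replace every phase shift by one about $\ker H_X$ and keep the accumulated error below $\epsilon/8$. By Result 1, $H_X$ has gap at least $\gamma/2$. Equation (12) then implements each shift in polylogarithmic size, again with accumulated error below $\epsilon/8$.

*Running steps in parallel.* Steps for orbitals at graph distance greater than $2r+1$ act on disjoint qubits, if each has its own ancillas. Partition the occupied orbitals into at most $K(2r+1)^D$ classes of mutually distant ones, and switch on the rows class by class. The steps within a class run simultaneously. Both the number of classes and the size of each step are polylogarithmic. ∎

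### 4.3 Hardness beyond the threshold

**Result 5 (hardness).** *Suppose a polynomial-time quantum algorithm, given any rational $t$ with*

$$
\|t\|\le1+N^{-1/12}\qquad\text{and}\qquad\max_{ia}|t_{ia}|\le N^{-1/2},
$$

*outputs a state $\omega$ with $\langle\Psi(t)|\omega|\Psi(t)\rangle\ge1/\mathrm{poly}(N)$. Then $\mathrm{NP}\subseteq\mathrm{BQP}$.*

In particular, small individual amplitudes do not guarantee that any efficient method works. The idea is that above the threshold the pairs condense, and the phases of the condensate solve a constraint problem. Gaussian integrals and not-all-equal constraints were used in a similar way by Meiburg [24] for positive semidefinite permanents.

*Proof.* We start from monotone not-all-equal 3-SAT, which is NP-complete [25]. Given a list of triples from $\{1,\dots,\nu\}$, with repeated entries allowed, the task is to find a two-colouring with no monochromatic triple. Suppose that the instance has a solution.

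*The amplitudes.* On $x\in\mathbb C^{\nu+1}$, consider the linear forms

$$
x_0,\qquad x_j,\qquad (3x_0+4x_j)/5,\qquad x_j+x_k+x_l,
$$

with one of each middle type for every $j$, and one of the last type for every triple. Let $G$ be the matrix of these $p$ forms. We may assume that $p$ is large. Let $V$ be the complex column space of $G$, and let $P=G(G^{\mathsf T}G)^{-1}G^{\mathsf T}$ be the rational orthogonal projector onto it. Taking $x_0=1$ and $x_j=\pm\mathrm i$ according to a solution gives a vector of $V$ whose entries all have modulus one.

Set

$$
\lambda=1+1/p,\qquad M=4p^4,\qquad n=pM,\qquad M'=n^2 .
$$

Use $p$ blocks of $M$ occupied orbitals and $p$ blocks of $M'$ virtual orbitals. Every amplitude from occupied block $u$ to virtual block $w$ equals $\lambda P_{uw}/\sqrt{MM'}$, where $\sqrt{MM'}=8p^7$. Then $\|t\|=\lambda$ and $N\le p^{12}$, so both conditions on $t$ hold.

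*The state of the occupied qubits.* For $z\in\mathbb C^p$, define the vector polynomial

$$
F(z)=\bigotimes_{u=1}^p\left(|0\rangle+\xi_u|1\rangle\right)^{\otimes M}=\sum_\kappa F_\kappa z^\kappa,\qquad \xi=\lambda M^{-1/2}Pz,
$$

where $\kappa$ runs over multi-indices with $|\kappa|\le n$. Let $c_w^\dagger$ be $M'^{-1/2}$ times the sum of $\sigma^+$ over virtual block $w$. Then

$$
e^T|0\rangle=\sum_\kappa F_\kappa\otimes(c^\dagger)^\kappa|0\rangle .
$$

The vectors $(c^\dagger)^\kappa|0\rangle$ are orthogonal, with squared norms $\kappa!\,f_\kappa$, where

$$
1\ge f_\kappa=\prod_w\prod_{j<\kappa_w}(1-j/M')\ge1-\frac{n^2}{2M'}=\frac12 .
$$

The reduced state of the occupied qubits is therefore at most $2\omega_*$ in the operator order, where $\omega_*$ is the normalization of

$$
\sum_\kappa\kappa!\,F_\kappa F_\kappa^\dagger=\pi^{-p}\int e^{-\|z\|^2}F(z)F(z)^\dagger\,dz .
$$

So $\omega_*$ is a mixture of product states labelled by $\xi\in V$. The probability density of $\xi$ is proportional to $e^{-M\|\xi\|^2/\lambda^2}\prod_u(1+|\xi_u|^2)^M$, and hence to $e^{-ME(\xi)}$, where

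$$
E(\xi)=\sum_uh(r_u),\qquad r_u=\frac{1+|\xi_u|^2}{\lambda^2},\qquad h(r)=r-1-\ln r\ge0 .
$$

*Concentration.* Let $\beta=\sqrt{\lambda^2-1}$. The solution provides a point $\xi^*\in V$ with all $|\xi_u^*|=\beta$. Call $\xi$ *bad* if some $|\xi_u|$ differs from $\beta$ by more than $\beta/100$. We need three estimates.

1. We have $h(r)\le(r-1)^2/r$, and $(|\xi_u|+\beta)^2\le\lambda^2(1+|\xi_u|^2)$ by Cauchy–Schwarz. Hence $h(r_u)\le(|\xi_u|-\beta)^2$ and $E(\xi)\le\|\xi-\xi^*\|^2$. It follows that $\int_Ve^{-ME}\ge(\pi/M)^{\nu+1}$.
2. We have $h(r)\ge r/2-\ln2$. Hence $\int_Ve^{-E}\le2^p(2\pi\lambda^2)^{\nu+1}$.
3. At a bad point, some $|r_u-1|\ge\beta^2/(100\lambda^2)\ge1/(100p)$. The function $h$ is convex with its minimum at 1, and $h''\ge1/4$ on $(0,2]$. Hence $E\ge E_0:=(100p)^{-2}/8$.

Together these give

$$
\Pr(\text{bad})\le2^p(2\lambda^2M)^{\nu+1}e^{-(M-1)E_0}=e^{-\Omega(p^2)} . \tag{15}
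$$

*Reading out the solution.* If $\xi=\beta Gx$ is not bad, every linear form has modulus in $[0.99,1.01]$ at $x$. The identity

$$
24\,\mathrm{Re}(\bar x_0x_j)=|3x_0+4x_j|^2-9|x_0|^2-16|x_j|^2
$$

then gives $|\mathrm{Re}(\bar x_0x_j)|\le1/24$. So the phase of $\bar x_0x_j$ is within 0.05 of $\pm\pi/2$, and $|\mathrm{Im}(\bar x_0x_j)|\ge0.9$. If the three imaginary parts in a triple had equal signs, then $|\bar x_0(x_j+x_k+x_l)|\ge2.7$. This is impossible, since that quantity is at most $1.01^2$. The signs therefore form a valid colouring.

To find them, measure half of each occupied block in the X basis and half in the Y basis. Given $\xi$, the means satisfy

$$
\langle X\rangle+\mathrm i\langle Y\rangle=\frac{2\xi_u}{1+|\xi_u|^2},
$$

which has modulus at least $\beta$. By Hoeffding's inequality, all empirical means are correct to within $\beta/10$, except with probability at most $4p\,e^{-M\beta^2/400}=e^{-\Omega(p^3)}$. Each phase is then known to within 0.15, which fixes all the signs.

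On $\Psi(t)$, this measurement thus fails to return a solution with probability $\zeta=e^{-\Omega(p^2)}$, including the factor of two from $\omega_*$. Let $S$ be the projector onto the successful outcomes. The triangle inequality gives

$$
\sqrt{\langle\Psi|\omega|\Psi\rangle}\le\sqrt{\mathrm{tr}(\omega S)}+\sqrt\zeta .
$$

The assumed algorithm therefore yields a solution with inverse-polynomial probability. Repeating it and checking each candidate classically decides the instance, since an unsolvable instance never passes the check. ∎

### 4.4 Application to Quantum Phase Estimation

Suppose the oo-pCCD state has overlap $S_0$ with the ground state. Under the conditions of Result 3 or 4, our circuits deliver overlap at least $S_0-\epsilon$, at a cost polylogarithmic in $1/\epsilon$. The additional loss exemplified by Eq. (3) is thereby removed. The conditions are checked by computing two matrix norms.

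The two criteria in Eq. (2) suit different regimes. The criterion $\|t\|\le1$ allows dense matrices of small amplitudes. The criterion $\|C\|\le1$ allows any number of stretched bonds with amplitudes of any size, provided they compete weakly for virtual orbitals.

For the four-orbital model of dissociated ethene, Ref. [4] reports leading amplitudes $t_{0,3}=-0.6940$ and $t_{1,2}=-0.9270$. In that case

$$
\|C\|=0.9270\,|t_{0,2}|+0.6940\,|t_{1,3}|,
$$

which is below 1 whenever the two remaining amplitudes are smaller than 0.6 in modulus.

Result 2 also certifies the shallowest circuits. Let $t$ be real with $\|t\|<1$, and let $t'$ retain any set of its amplitudes that share no orbital. One layer of Givens rotations with angles $\arctan t'_{ia}$ prepares $\Psi(t')$ exactly. Since $\|t'\|\le\|t\|$, Result 2(b) gives

$$
|\langle\Psi(t')|\Psi(t)\rangle|\ge\cos\frac{\|t-t'\|_F}{1-\|t\|^2} \tag{16}
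$$

whenever the argument is at most $\pi/2$. This replaces a numerical study of the amplitude threshold by a bound that holds at any system size.

### 4.5 Conclusions and Outlook

We have shown that pCCD states can be prepared to any accuracy in polynomial time when $\|t\|\le1$, with no restriction on the number of amplitudes or on how they interact. For exponentially decaying amplitudes below the threshold, the depth is polylogarithmic. Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, no polynomial-time method reaches even inverse-polynomial overlap for all amplitudes with $\|t\|\le1+\delta$, for any fixed $\delta>0$.

Three limitations should be kept in mind. Our circuits are intended for fault-tolerant hardware, and for small molecules they will be much deeper than the depth-10 circuits of Ref. [4]. We have not surveyed $\rho(t)$ for molecular amplitudes, and the hard instances are worst cases that are not claimed to occur in chemistry. Finally, preparing the pCCD state accurately does not recover the higher-seniority determinants that pCCD omits. Extending the identity (8) to general double excitations would address this last point, and we leave it open.
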